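# A short proof of the non-expansiveness of the geodesic flow on surfaces with cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burniol Clotet and Dal'Bo proved that every tubular neighbourhood of a cusp-recurrent orbit of the geodesic flow on a hyperbolic surface contains uncountably many orbits. We give a one-page proof, consisting of one factorization of a $2\times2$ matrix and one application of Baire's theorem. With no case distinction, the same argument shows that the strong stable set contains uncountably many horocycles for every ray that has vanishing lower limit of injectivity radius and does not diverge through a cusp. That statement was previously proved in three cases, in three papers.

## 1. Introduction

Let $S=\Gamma\backslash\mathbb H$, where $\Gamma$ is a nontrivial torsion-free discrete subgroup of $\mathrm{PSL}_2(\mathbb R)$. Let $g_t$ be the geodesic flow on $T^1S$ and $d$ the Sasaki distance. For $u\in T^1S$, write $u(t)$ for the base point of $g_tu$ and $H^{ss}u$ for the stable horocycle of $u$. The strong stable set of $u$ is
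$$W^{ss}u=\{v\in T^1S:\ d(g_tu,g_tv)\to0\text{ as }t\to+\infty\}.$$
The vector $u$ is *cusp-recurrent* if the ray $u(\mathbb R^+)$ meets closed horocycles of arbitrarily small length and does not diverge through a cusp.

### Known results

**Theorem A** (Burniol Clotet and Dal'Bo [3, Theorems 1 and 2]). *Let $u\in T^1S$ be cusp-recurrent.*

1. *For every $\delta>0$ there are uncountably many $v\in T^1S$, on distinct orbits, such that $d(g_tu,g_tv)<\delta$ for all $t\in\mathbb R$.*
2. *The set $W^{ss}u$ is a union of uncountably many distinct stable horocycles. In particular $H^{ss}u\subsetneq W^{ss}u$.*

Conclusion 2 was first stated by Bellis [2] for rays that meet arbitrarily short closed geodesics. Burniol Clotet, Dal'Bo and Herrero Vila [4] gave a corrected proof of that case. Burniol Clotet and Dal'Bo [5] then treated rays that meet arbitrarily short closed hypercycles. Combining the three cases, they showed that conclusion 2 holds exactly for the following vectors, which we call thin. Here $\operatorname{Inj}$ denotes the injectivity radius of $S$.

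**Definition.** A vector $u\in T^1S$ is *thin* if

- **(T1)** $\liminf_{t\to+\infty}\operatorname{Inj}(u(t))=0$, and
- **(T2)** the ray $u(\mathbb R^+)$ does not diverge through a cusp, that is, its lifts do not end at parabolic fixed points of $\Gamma$.

The failure of expansiveness in the presence of cusps is also remarked on in [7, §9].

The proofs in [3, 4, 5] share one strategy, which goes back to Bellis. They wind the ray around an infinite sequence of suitably positioned short curves, estimate the accumulated error, and show that uncountably many different limits arise.

### What is new

We give a much shorter proof of the following statement, which contains both parts of Theorem A.

**Theorem B.** *Let $u\in T^1S$ be thin and let $\delta>0$. There is an uncountable set $V\subset W^{ss}u$ such that*
$$\sup_{t\in\mathbb R}d(g_tu,g_tv)<\delta\qquad\text{for all }v\in V,$$
*and such that lifts of distinct elements of $V$ never have the same forward endpoint.*

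The contribution is the proof, which rests on two observations.

- Winding once around a short loop amounts to factoring a matrix close to the identity into two triangular matrices. This controls the past and the future together. The type and position of the loop play no role.
- It is enough to wind once. The winding is a small perturbation in a complete metric that measures the distance between orbits uniformly in time. Baire's theorem then gives uncountably many endpoints.

The idea of winding is due to Bellis [2]. The use of a single winding to produce *two* nearby orbits appears in [3, §6], where it is credited to Erlandsson. The triangular factorization is the usual algebraic form of the local product structure. Deducing uncountability from the absence of isolated points is classical; see [8, Lemma 5.1] for an instance concerning expansive flows.

We use no result from these papers. The proof needs only Baire's theorem and textbook hyperbolic geometry [1, 6].

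## 2. Notation

Identify $T^1\mathbb H$ with $G=\mathrm{PSL}_2(\mathbb R)$, so that the identity is the upward unit vector at $i$. Then $T^1S=\Gamma\backslash G$. The vector $x\in G$ has base point $x(i)$ and forward endpoint $x^+=x(\infty)$. The geodesic flow is $x\mapsto xa_t$, where $a_t=\operatorname{diag}(e^{t/2},e^{-t/2})$, and
$$a_{-s}\begin{pmatrix}A&B\\C&D\end{pmatrix}a_s=\begin{pmatrix}A&Be^{-s}\\Ce^{s}&D\end{pmatrix}.\tag{1}$$

The Sasaki distance $d$ on $G$ is Riemannian and left invariant, hence complete. The projections $G\to T^1S\to S$ are $1$-Lipschitz. In particular,
$$d(\Gamma x,\Gamma xh)\le d(x,xh)=d(1,h)\qquad(x,h\in G).\tag{2}$$
The group $\Gamma$ is countable and has no elliptic elements. The function $\operatorname{Inj}(\Gamma z)=\frac12\min_{\gamma\ne1}d_{\mathbb H}(z,\gamma z)$ is positive and $1$-Lipschitz on $S$.

We call $x\in G$ thin if $\Gamma x$ is thin. For $x,y\in G$ put
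$$\Delta_t(x,y)=d(\Gamma xa_t,\Gamma ya_t),\qquad \rho(x,y)=d(x,y)+\sup_{t\in\mathbb R}\Delta_t(x,y).$$
Thus $\rho$ is a metric on $G$, except that it may take the value $+\infty$. Write $x\sim y$ if $\Delta_t(x,y)\to0$ as $t\to+\infty$. This is an equivalence relation.

## 3. The proof

**Lemma.** *Let $x\in G$ be thin. Then there are thin $y_n\in G$ such that $y_n\sim x$, $\ y_n^+\ne x^+$, and $\rho(x,y_n)\to0$.*

*Proof.* By (T1) there are $t_n\ge0$ and $\gamma_n\in\Gamma\setminus\{1\}$ such that $\gamma_n$ moves the base point of $x_n=xa_{t_n}$ by a distance $\varepsilon_n\to0$. Write
$$h_n=x_n^{-1}\gamma_nx_n=\begin{pmatrix}A&B\\C&D\end{pmatrix},$$
where the entries depend on $n$. Since $h_n$ is not elliptic, we may choose the sign of the matrix so that $A+D\ge2$. The formula $2\cosh d_{\mathbb H}(i,z)=(1+|z|^2)/\operatorname{Im}z$, applied to $z=h_n(i)$, gives $A^2+B^2+C^2+D^2=2\cosh\varepsilon_n$. Hence
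$$(A-1)^2+B^2+C^2+(D-1)^2\le2\cosh\varepsilon_n-2\longrightarrow0.\tag{3}$$

Discard finitely many $n$ so that $A>0$, and factor
$$h_n=L_nU_n,\qquad L_n=\begin{pmatrix}A&0\\C&1/A\end{pmatrix},\qquad U_n=\begin{pmatrix}1&B/A\\0&1\end{pmatrix}.$$
Define $y_n$ by
$$y_na_{t_n}=x_nL_n=\gamma_nx_nU_n^{-1}.$$
By (1), for every $t\in\mathbb R$ we have both
$$y_na_t=xa_t\begin{pmatrix}A&0\\Ce^{t-t_n}&1/A\end{pmatrix}\tag{4}$$
and
$$y_na_t=\gamma_n\,xa_t\begin{pmatrix}1&-(B/A)e^{t_n-t}\\0&1\end{pmatrix}.\tag{5}$$

By (3), as $n\to\infty$ the matrix in (4) tends to the identity uniformly for $t\le t_n$, and the matrix in (5) does so uniformly for $t\ge t_n$. So (2) gives $\sup_t\Delta_t(x,y_n)\to0$. Taking $t=0$ in (4) gives $d(x,y_n)\to0$. Thus $\rho(x,y_n)\to0$.

For fixed $n$, (5) shows that $y_n\sim x$ and $y_n^+=\gamma_nx^+$. The first fact gives (T1) for $y_n$, because $\operatorname{Inj}$ is Lipschitz. The second gives (T2). So $y_n$ is thin.

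Finally, suppose that $\gamma_nx^+=x^+$. By (T2), $\gamma_n$ is hyperbolic, so the ray of $x$ is asymptotic to its axis. The projected ray then stays within bounded distance of a closed geodesic, hence in a compact subset of $S$. This contradicts (T1). So $y_n^+\neq x^+$. ∎

**Proof of Theorem B.** The space $(G,\rho)$ is complete. Indeed, a $\rho$-Cauchy sequence $(x_k)$ has a $d$-limit $x$, and the continuity of each $\Delta_t$ gives
$$\rho(x_k,x)\le\liminf_{m\to\infty}\rho(x_k,x_m),$$
which tends to $0$ as $k\to\infty$.

Let $\tilde u\in G$ be a lift of $u$. Let $Y$ be the $\rho$-closure of
$$Z=\{x\in G:\ x\text{ is thin},\ \ x\sim\tilde u,\ \ \rho(\tilde u,x)<\delta/2\}.$$
Then $(Y,\rho)$ is a complete metric space containing $\tilde u$. Every $y\in Y$ satisfies $\rho(\tilde u,y)\le\delta/2$. It also satisfies $y\sim\tilde u$, because $t\mapsto\Delta_t(\tilde u,y)$ is a uniform limit of functions that tend to $0$ at $+\infty$.

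The map $y\mapsto y^+$ is continuous on $Y$, since $d\le\rho$. It is not constant on any nonempty open set $O\subset Y$. Indeed, $O$ contains some $x\in Z$. For large $n$ the vector $y_n$ given by the Lemma lies in $Z\cap O$, and $y_n^+\ne x^+$.

The fibres of this map are therefore closed and have empty interior. By Baire's theorem, countably many of them cannot cover $Y$. So $\{y^+:y\in Y\}$ is uncountable. Since $\Gamma$ is countable, this set meets uncountably many $\Gamma$-orbits. For each such orbit choose one $y\in Y$ whose endpoint lies in it, and let $V$ be the set of the projections $\Gamma y$. ∎

**Proof of Theorem A.** A closed horocycle is a non-contractible loop. If one of length $\ell$ passes through $u(t)$, then $\operatorname{Inj}(u(t))\le\ell/2$. Since $\operatorname{Inj}$ is bounded away from $0$ on compact sets, a cusp-recurrent vector satisfies (T1). It satisfies (T2) by definition, so Theorem B applies.

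The orbit of $\Gamma x$ is $\{\Gamma xa_t:t\in\mathbb R\}$, and its stable horocycle is $\{\Gamma x\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right):b\in\mathbb R\}$. Upper triangular matrices fix $\infty$. So the elements of $V$ lie on distinct orbits, which proves part 1, and also on distinct stable horocycles. By (1) and (2), $W^{ss}u$ contains the stable horocycle of each of its points. This proves part 2. ∎

The last paragraph uses only that $u$ is thin. It therefore also proves the main theorem of [4] and the "if" and uncountability assertions of [5, Theorem 1].

Theorem 3 of [3] follows as it does there. If $S$ is noncompact and of finite area, ergodicity of the geodesic flow implies that almost every $u$ has a dense forward orbit, and such a $u$ is thin.

## 4. Comparison with the earlier proof

The table lists the steps of the proof in [3] and what takes their place here.

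| Step in [3] | Here |
|---|---|
| An auxiliary distance $d_1$ and its equivalence with the Sasaki distance (§2) | Not needed |
| Busemann estimates for the winding time, and the case analysis of the Key Proposition (§3) | Formulas (3)–(5) |
| Selection of tangent, oriented, ordered, disjoint horocycles (§4.1) | Not needed: any short loop will do |
| Convergence of the endpoints of infinite products of parabolics, and of the total winding time (§4.2) | Completeness of $\rho$ |
| A two-index induction showing that the limits lie in $W^{ss}u$ (§4.3) | Uniform limits preserve convergence to $0$ |
| A diagonal argument using the order of the fixed points (§4.4) | Baire's theorem |
| A further local product construction for negative times (§6) | Already contained in (4) |

## 5. Two complements

Neither complement is needed for the proofs above.

**The set $V$ can be chosen with the cardinality of the continuum.** The endpoint map on $Y$ is continuous and is constant on no nonempty open set. So every ball of $Y$ contains two closed balls, of arbitrarily small positive radius, whose images are disjoint. Iterate this with radii tending to $0$. By completeness, each infinite binary sequence determines a point of $Y$, and different sequences give different endpoints. Since $\Gamma$ is countable, these endpoints meet continuum many $\Gamma$-orbits.

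**The hypothesis is sharp.** We can determine exactly which vectors satisfy the conclusion of Theorem A(1).

**Proposition.** *Let $u\in T^1S$, and for $\delta>0$ put*
$$N_\delta(u)=\{v\in T^1S:\ d(g_tu,g_tv)<\delta\text{ for all }t\in\mathbb R\}.$$
*If $u$ or $-u$ is thin, then every $N_\delta(u)$ meets continuum many orbits. Otherwise, $N_\delta(u)$ is contained in the orbit of $u$ for all small $\delta$.*

*Proof.* The flip $v\mapsto-v$ is an isometry that reverses the flow. So the first assertion follows from Theorem B and the preceding paragraph.

Suppose that neither $u$ nor $-u$ is thin. After conjugating $\Gamma$, we may assume that $u(t)$ lifts to $z_t=ie^t$. If $\infty$ is a parabolic fixed point, let $P$ be its stabilizer in $\Gamma$, which is a group of real translations. Otherwise let $P=\{1\}$. There is $r>0$ such that
$$d_{\mathbb H}(z_t,\gamma z_t)\ge2r\qquad\text{for all }t\ge0\text{ and }\gamma\in\Gamma\setminus P.\tag{6}$$
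On bounded time intervals, this follows from the positivity and continuity of $\operatorname{Inj}$. For large $t$ in the parabolic case, it holds because some horoball $\{\operatorname{Im}z>c\}$ is disjoint from its images under $\Gamma\setminus P$. For large $t$ in the other case, it holds because (T1) fails.

Let $\delta\le r$ and $v\in N_\delta(u)$. Lift $v(t)$ to a geodesic $w_t$ with $d_{\mathbb H}(z_0,w_0)<\delta$. The two sets
$$\{t\ge0:\ d_{\mathbb H}(w_t,Pz_t)<\delta\},\qquad\{t\ge0:\ d_{\mathbb H}(w_t,(\Gamma\setminus P)z_t)<\delta\}$$
are open in $[0,\infty)$ and cover it. They are disjoint by (6). The first contains $0$, so it is all of $[0,\infty)$. Hence $\operatorname{Im}w_t\ge e^{t-\delta}$ for $t\ge0$, and $w_t$ has the same forward endpoint as $z_t$.

For $\delta$ small enough, the same argument applies to $-u$, with the same two lifts reversed. It shows that the backward endpoints agree as well. So $v$ lies on the orbit of $u$. ∎

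## References

[1] A. F. Beardon, *The Geometry of Discrete Groups*, Graduate Texts in Mathematics 91, Springer, 1983.

[2] A. Bellis, *Étude topologique du flot horocyclique : le cas des surfaces géométriquement infinies*, Ph.D. thesis, Université de Rennes 1, 2018.

[3] S. Burniol Clotet and F. Dal'Bo, *On the non-expansiveness of the geodesic flow on surfaces with cusps*, arXiv:2603.24310, 2026.

[4] S. Burniol Clotet, F. Dal'Bo and S. Herrero Vila, *Bellis strong stable sets on infinite hyperbolic surfaces*, arXiv:2604.02649, 2026.

[5] S. Burniol Clotet and F. Dal'Bo, *Strong stable sets and asymptotic fineness*, arXiv:2610.38099, 2026.

[6] F. Dal'Bo, *Geodesic and Horocyclic Trajectories*, Universitext, Springer, 2011.

[7] *Thermodynamic formalism for non-compact systems with expansivity and specification*, preprint, arXiv:2606.20405, 2026.

[8] *Expansive minimal flows*, preprint, arXiv:2502.10759, 2025.
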